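\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1. }}{\hfill$\square$\medskip}

\def\Z{{\mathbb Z}}
\def\E{{\sf E}}
\def\PE{\widetilde{\sf E}}
\def\Pr{{\sf P}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\inj{{\rm inj}}
\def\dist{{\rm dist}}
\def\rk{{\rm rk}}
\def\TT{{\cal T}}
\def\PP{{\cal P}}
\newcommand{\unl}[1]{[\![#1]\!]}

\title{The Rate of Convergence in the Weak Positivstellensatz for Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz and Szegedy proved that every valid linear inequality between
homomorphism densities is a limit of sums of squares of partially
labeled quantum graphs. We show that if the graphs being squared have
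at most $n$ nodes, then the worst-case error has order exactly $1/n$.
For an inequality between graphs with at most $r$ nodes, the relative
error is at most $4r/n$, where the known bound was quadratic in $r$.
Our main result is the lower bound: there is one fixed valid
inequality for which the error is at least $c/n$ for every $n$. This
determines the worst-case rate of convergence of the semidefinite
method of flag algebras.

We also show that the number of labels must grow as a power of the
inverse error, even if any number of unlabeled nodes is allowed.
\end{abstract}

\tableofcontents

\section{Introduction}

The weak Positivstellensatz of Lov\'asz and Szegedy \cite{LS} says that
a quantum graph $x$ with nonnegative density in every graph can be
approximated, in the $\ell_1$-norm of the coefficients, by sums of
squares. Netzer and Thom \cite{NT} sharpened this by showing that
$x+\eps$ is itself a sum of squares for every $\eps>0$. Hatami and
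Norine \cite{HN} proved that the error cannot be removed, even if
denominators are allowed; small inequalities that are not sums of
squares were found in \cite{BRST}.

It remains to ask how large the graphs in the squares must be for a
given error. This is the question of how fast the semidefinite method
of Razborov's flag algebras \cite{Raz} converges. Suppose that the
graphs in $x$ have at most $r$ nodes, and that we may square graphs
with $n$ nodes. The comparison of sampling with and without
replacement \cite[Lemma 2.1]{LS06} gives an error of
$O(r^2\|x\|_1/n)$; a bound of this form is stated, in a much more
general setting, by Levin and Chandrasekaran \cite{LC}. That argument
needs only linear programming. For polynomials on a sphere, a ball or
a simplex of fixed dimension, sums of squares of degree $n$ achieve
the better error $O(1/n^2)$ \cite{FF,Slot}, and one might hope for a
similar gain for graphs.

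In this paper we show that there is no such gain. We first improve the
upper bound to $4r\|x\|_1/n$ (Theorem \ref{THM:UPPER}). Then we
construct a single nonnegative quantum graph for which the error is at
least $c/n$ for every $n$, with or without denominators (Theorem
\ref{THM:MAIN}). We know of no earlier polynomial lower bound for a
fixed inequality. The lower bound for flag sums of squares in
\cite{RSST} concerns polynomials that change with the size of the host
graph.

The construction starts from systems of linear equations modulo $2$
that are far from satisfiable, but which sums of squares of linear
degree cannot refute. Random systems have this property
\cite{Gri,Sch}, and it has been transferred to other hierarchies, in
growing dimension (see e.g.\ \cite{HNW}). We have to put infinitely
many such systems into one inequality, losing only a constant factor.
To this end we use the strongly explicit systems of Golowich and
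Kaufman \cite{GK}, which build on the work of Hopkins and Lin
\cite{HL}. An equation of their system of size $m$ can be checked by a
computation whose size is a tiny power of $m$. Density constraints
enforce such a small computation so firmly that violating them costs
more than the amount, of order $1/m$, that could be gained.

Finally, one may count only the labeled nodes. We give an inequality
between signed cycle densities showing that their number must also
grow polynomially in $1/\eps$ (Theorem \ref{THM:LABELS}). For this
variant we do not determine the best exponent.

\section{Preliminaries}

\subsection{Densities and quantum graphs}

Graphs are finite and simple unless we say otherwise. We write
$t(F,G)$ for the probability that a random map $V(F)\to V(G)$ is a
homomorphism, and $t_\inj(F,G)$ for the same probability for a random
injective map. If $G$ has nonnegative node weights adding up to $1$,
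then in $t(F,G)$ the images are drawn independently from this
distribution. For a bounded symmetric measurable function $W$ on
$[0,1]^2$, put $t(F,W)=\int\prod_{ij\in E(F)}W(x_i,x_j)\,dx$. If
$0\le W\le1$, then $W$ is a {\it graphon}.

A {\it quantum graph} is a finite real linear combination of graphs,
its {\it constituents}. We identify unlabeled graphs that differ only
in isolated nodes, write $1$ for the edgeless graph, and denote by
$\|x\|_1$ the sum of the absolute values of the coefficients of $x$.
Graph parameters are extended linearly. We write $x\ge0$ if
$t(x,G)\ge0$ for all graphs $G$, or equivalently \cite{LS06}, if
$t(x,W)\ge0$ for all graphons $W$.

\subsection{Three cones of sums of squares}

In a {\it $k$-labeled graph}, $k$ distinct nodes carry the labels
$1,\dots,k$. It is {\it flat} if it has no other nodes. Two
$k$-labeled graphs are multiplied by gluing them along the labels and
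suppressing multiple edges \cite{FLS}. We write $\unl{y}$ for the
result of forgetting the labels in a $k$-labeled quantum graph $y$,
and $e_{ij}$ for the flat graph whose only edge is $ij$.

We consider finite sums $\sum_i\unl{y_i^2}$, where each $y_i$ is a
$k_i$-labeled quantum graph. Such a sum belongs to
\begin{itemize}
\item $\Sigma_n^\flat$, if all constituents of the $y_i$ are flat and
$k_i\le n$;
\item $\Sigma_n$, if all constituents of the $y_i$ have at most $n$
nodes;
\item $\Lambda_n$, if $k_i\le n$ for all $i$.
\end{itemize}
Thus $\Sigma_n^\flat\subseteq\Sigma_n\subseteq\Lambda_n$, and all
members of these cones are nonnegative. Every certificate found by the
flag algebra semidefinite program on $n$-node graphs lies in
$\Sigma_n$. Distances from these cones are measured in $\|\cdot\|_1$.
If $F$ is flat, then $F$ and $1-F$ are idempotent. Hence
\begin{equation}\label{EQ:IDEM}
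F,\ 1-F\in\Sigma_n^\flat\qquad\text{whenever } |V(F)|\le n.
\end{equation}

\subsection{Hard systems of equations}

The {\it degree} of a real function of $0$-$1$ variables is the degree
of the multilinear polynomial representing it. We quote the following
result of Golowich and Kaufman \cite[Section 1.4 and Corollary 51]{GK}.

\begin{theorem}\label{THM:GK}
There are an integer $\ell\ge2$, rationals $\mu,\kappa\in(0,1)$, an
infinite geometric progression $M$ of positive integers, and for each
$m\in M$ a system $I_m$ of $m$ linear equations over $GF(2)$, with the
following properties.

\smallskip
{\rm(a)} There are at most $\ell m$ variables, and each equation has
at most $\ell$ of them. The $j$-th equation can be computed from $m$
and $j$ in time polynomial in $\log m$.

\smallskip
{\rm(b)} Every assignment violates at least $\mu m$ equations.

\smallskip
{\rm(c)} There is a linear functional $\PE$ on the real functions of
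the assignment such that $\PE(1)=1$, $\PE(g^2)\ge0$ whenever
$\deg g\le\kappa m$, and $\PE(\nu_j)=0$ for all $j$. Here $\nu_j$ is
the indicator that the $j$-th equation is violated.
\end{theorem}

Part (c) spells out the statement that a linear number of levels of
the sum-of-squares hierarchy do not refute $I_m$. The form of $M$
comes from the construction in \cite{GK}: the number of equations is a
fixed multiple of the order of a group, and these orders are the
numbers $p^{3s}$ for a fixed odd prime $p$.

Note that a nonnegative function of at most $\kappa m$ variables is
the square of a function of the same variables, so $\PE$ is
nonnegative on it.

\section{A quantitative Positivstellensatz}

\begin{theorem}\label{THM:UPPER}
Let $x$ be a quantum graph whose constituents have at most $r$ nodes.
Then $x\ge0$ if and only if
\[
x+\frac{4r}{n}\|x\|_1\in\Sigma_n^\flat\qquad\text{for every } n\ge r.
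\]
\end{theorem}

The usual estimate of $t-t_\inj$ pays for every collision of two
nodes. If we add loops, then most collisions do no harm.

\begin{lemma}\label{LEM:LOOPS}
Let $F$ and $G$ be graphs with $r$ and $n\ge r$ nodes, and let
$G^\circ$ be obtained from $G$ by adding a loop at every node. Then
$|t(F,G^\circ)-t_\inj(F,G)|\le4r/n$.
\end{lemma}

\begin{proof}
For $S\subseteq V(F)$, let $\phi_S:V(F)\to V(G)$ be uniform among the
maps that are injective on $S$. Let $p(S)$ be the probability that it
is a homomorphism into $G^\circ$, and let $p_j$ be the average of
$p(S)$ over $|S|=j$. Then $p_1=t(F,G^\circ)$ and $p_r=t_\inj(F,G)$.

Let $|S|=j\ge2$. For distinct $u,v\in S$, define $p(S;u,v)$ in the
same way, using a random map that is injective on $S-v$ and takes the
same value at $u$ and $v$. Then
\begin{equation}\label{EQ:HYBRID}
p(S-v)-p(S)=\frac1n\sum_{u\in S-v}\bigl(p(S;u,v)-p(S)\bigr).
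\end{equation}
Let $B_{uv}$ be the event that $\phi_S$ is a homomorphism on $F-u-v$
but not on $F$. We claim that $|p(S;u,v)-p(S)|\le\Pr(B_{uv})$.

The two random maps have the same distribution on $F-u-v$. Condition
on this restriction, which we may assume to be a homomorphism, and let
$\beta$ and $\beta'$ be the conditional probabilities that $\phi_S$
and the other map fail to be homomorphisms. The image of $u$ has the
same conditional distribution under both maps, and so has the image of
$v$. The second map sends $uv$ to a loop, so it can fail only on an
edge from $u$ to $F-u-v$, or on an edge from $v$ to $F-u-v$. Each of
these two events has probability at most $\beta$. So
$0\le\beta'\le2\beta$, that is, $|\beta'-\beta|\le\beta$. This proves
the claim.

If $\phi_S$ fails on some edge, then $B_{uv}$ can hold only if
$\{u,v\}$ meets this edge. Hence the average of $\Pr(B_{uv})$ over
distinct $u,v\in S$ is at most $4/j$. Averaging \eqref{EQ:HYBRID} over
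$S$ and $v$ gives $|p_{j-1}-p_j|\le4/n$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:UPPER}]
The ``if'' part follows by letting $n\to\infty$. For a graph $G$ on
$[n]$, the flat quantum graph
$\widehat G=\prod_{ij\in E(G)}e_{ij}\prod_{ij\notin E(G)}(1-e_{ij})$
is idempotent. Every graph $F$ on $[n]$ equals
$\sum_{G\supseteq F}\widehat G$. Averaging over all placements of the
constituents of $x$ in $[n]$, we get
\[
x+\eps=\sum_G\bigl(t_\inj(x,G)+\eps\bigr)\unl{\widehat G^2}.
\]
If $x\ge0$, then $t(x,G^\circ)\ge0$, since $G^\circ$ defines a
graphon. By Lemma \ref{LEM:LOOPS}, all the coefficients are
nonnegative for $\eps=4r\|x\|_1/n$.
\end{proof}

For flat squares, the bound has the right order in both parameters.

\begin{prop}
For all $n\ge r\ge4$ there is an $x\ge0$ with $\|x\|_1\le4$, whose
constituents have at most $r$ nodes, such that
$\dist(x,\Sigma_n^\flat)\ge r/(100n)$.
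\end{prop}

\begin{proof}
Let $h=\lfloor r/2\rfloor$ and $b=\lfloor n/r\rfloor$, and let $G$
consist of $K_{n-b}$ and $b$ isolated nodes. Put $a=t_\inj(K_h,G)$ and
$x=(K_h-a)^2$, where $K_h$ is unlabeled. We have
$a=\prod_{i=0}^{h-1}(1-\frac b{n-i})\ge1-hb/n\ge1/2$. Furthermore,
$t_\inj(K_h^2,G)$ is either $0$ or equal to
\[
a\prod_{i=0}^{h-1}\Bigl(1-\frac b{n-h-i}\Bigr)
\le a^2\Bigl(1-\frac{bh}{n^2}\Bigr)^h\le a^2e^{-r/(18n)}.
\]
So $t_\inj(x,G)=t_\inj(K_h^2,G)-a^2\le-r/(100n)$. On the other hand,
$t_\inj(\cdot,G)$ is nonnegative on $\Sigma_n^\flat$, and it has values
in $[0,1]$ on graphs with at most $n$ nodes.
\end{proof}

This $x$ is itself a square, so it tells us nothing about $\Sigma_n$.

\section{The rate $1/n$ is best possible}

Our main result is the following.

\begin{theorem}\label{THM:MAIN}
There are a quantum graph $x\ge0$ with rational coefficients and a
constant $c>0$ such that the following hold for every $n\ge1$.

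\smallskip
{\rm(a)} $\dist(x,\Sigma_n)\ge c/n$.

\smallskip
{\rm(b)} If $(1+y)(x+\eps)=y'$ with $y,y'\in\Sigma_n$, then
$\eps\ge c/n$.
\end{theorem}

Together with Theorem \ref{THM:UPPER}, this gives
$\dist(x,\Sigma_n)=\Theta(1/n)$. Throughout this section we put
\[
D=85,\qquad d=2D+4,\qquad \gamma=\frac1{\ell-\mu/2},
\]
so that $1/\ell<\gamma<1$.

\subsection{From equations to tilings}

We begin with a variant of the conflict graph of \cite{FGLSS}. We may
discard small members of $M$ and add variables with coefficient $0$,
so that the $j$-th equation of $I_m$ has exactly $\ell$ distinct
variables, with indices $v(j,1),\dots,v(j,\ell)$. By Theorem
\ref{THM:GK}(c), each single equation has a solution.

A {\it record} of $I_m$ is a tuple $(j,i,\sigma,v,\beta)$, where
$j\in[m]$, $i\in[\ell]$, the vector $\sigma\in\{0,1\}^\ell$ solves the
$j$-th equation, $v=v(j,i)$ and $\beta=\sigma_i$. Two records {\it
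clash} if
\[
(j=j',\ i=i')\quad\text{or}\quad(j=j',\ \sigma\ne\sigma')
\quad\text{or}\quad(v=v',\ \beta\ne\beta').
\]
In particular, every record clashes with itself.

\begin{lemma}\label{LEM:MS}
Two independent random records of $I_m$ with the same distribution
clash with probability at least $1/((\ell-\mu)m)$.
\end{lemma}

\begin{proof}
Take a set of records in which no two distinct members clash. Their
pairs $(v,\beta)$ extend to an assignment. The set has at most $\ell$
records for each $j$, and if it has $\ell$, then the assignment
satisfies the $j$-th equation. So the set has at most $(\ell-\mu)m$
members. The assertion now follows from the Motzkin--Straus Theorem
\cite{MS}: in a graph with independence number $\alpha$, two
independent, identically distributed nodes are equal or adjacent with
probability at least $1/\alpha$.
\end{proof}

Let $q\ge2^\ell$ be an integer with $q^D\ge\min M$, and let $m(q)$ be
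the largest member of $M$ not exceeding $q^D$. We write the records of
$I_{m(q)}$ in base $q$, naming the digits $1,\dots,q$. We use $D$
digits for $j$, $D+1$ digits for $v$, and one digit for each of
$i,\sigma,\beta$. This identifies the records with a set
$\Omega_q\subseteq[q]^d$. For smaller $q$ we put $\Omega_q=\emptyset$.

Whether two records clash depends only on the set of places where
their digits differ. So there is a polynomial $\Pi$ with integer
coefficients, independent of $q$, such that
\begin{equation}\label{EQ:PI}
\Pi(\one_{\xi_1\ne\xi_1'},\dots,\one_{\xi_d\ne\xi_d'})
=\one_{\xi\text{ and }\xi'\text{ clash}}\qquad(\xi,\xi'\in\Omega_q).
\end{equation}

A {\it tile} is a unit square with colored sides, which may not be
rotated. One of the colors is denoted by $\#$. A tiling of the
rectangle $[q]\times[h]$, with $q$ columns and $h$ rows, is {\it
framed} if touching sides have equal colors, and the sides colored
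$\#$ are exactly those on the boundary.

\begin{lemma}\label{LEM:TILES}
There are a finite set $\TT$ of tiles and subsets
$\TT_1,\dots,\TT_d\subseteq\TT$ with the following properties.

\smallskip
{\rm(a)} Every framed tiling of any rectangle $[q]\times[h]$
determines a $\xi\in\Omega_q$ such that, for each $i$, column $\xi_i$
is the unique column containing a tile from $\TT_i$.

\smallskip
{\rm(b)} If $q$ is large enough, then every $\xi\in\Omega_q$ arises
from a framed tiling of $[q]\times[q^3]$.
\end{lemma}

\begin{proof}
Consider a one-tape Turing machine confined to $q$ cells, with the end
cells marked, whose input consists of $d$ binary tracks of length $q$.
It checks that each track $i$ has exactly one $1$, say in position
$\xi_i$. It then computes $q,\xi_1,\dots,\xi_d$ in binary, and accepts
if $\xi\in\Omega_q$. If it runs out of space, it rejects. The counting
takes $O(q^2)$ steps, and by Theorem \ref{THM:GK}(a), the rest takes
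time and space polynomial in $\log q$. So the machine accepts only
members of $\Omega_q$, and for large $q$ it accepts each of them
within $q^3-2$ steps. After accepting, it idles.

Now apply the standard simulation of a machine by tiles (see
\cite{vEB}). A horizontal side carries a tape symbol, together with
the state if the head is there. A vertical side carries the state and
direction of a head crossing it, or a neutral color. Each inner row
performs one step. The tiles with south side $\#$ write an arbitrary
input, with the end marks in the corners and the head in the west
corner. The tiles with north side $\#$ admit a head only in the
accepting state, and no tile is of both kinds. Framed tilings are then
exactly the accepting computations. Let $\TT_i$ consist of the tiles
with south side $\#$ that write a $1$ on track $i$.
\end{proof}

\subsection{An inequality for sorted graphs}

A {\it sorted graph} is a graph whose nodes are partitioned into a
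fixed list of classes, with a probability distribution on each class.
Let $e(v,w)$ be the indicator of adjacency. An {\it expression} is
obtained by taking a polynomial in the $e(v,w)$, where $v$ and $w$ are
variables ranging over two specified different classes, and averaging
independently over some of the variables. It is {\it closed} if no
free variable remains. Sums and products of expressions are
expressions.

We use expressions to force a prescribed structure, as in the theory
of finitely forcible graphons (see \cite{CKM}), but we need polynomial
error bounds. Our classes are
\[
A,\qquad B_s,\ B_s',\ N_s,\ O_s\ \ (s=1,2),\qquad
Z_\tau\ \ (\tau\in\TT),\qquad C_i\ \ (i\in[d]).
\]
The nodes of $A$ will represent records, those of $B_1$ columns, and
those of $B_2$ rows. Define
\begin{align*}
\theta&=\E_{b\in B_1,\,w\in B_1'}\,e(b,w),
 &&\theta_1=\theta,\quad\theta_2=\theta^3,\\
\pi_s(b)&=\E_{w\in O_s}\,e(b,w)&&(b\in B_s),\\
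S_s(b,b')&=\E_{w\in N_s,\,w'\in B_s'}\,e(b,w)e(w,w')e(w',b')
 &&(b,b'\in B_s),\\
T_\tau(u,b_1,b_2)&=\E_{w\in Z_\tau}\,e(u,w)e(b_1,w)e(b_2,w)
 &&(u\in A,\ b_s\in B_s),\\
\Delta_i(v,v')&=2\,\E_{w\in C_i}\bigl(e(v,w)-e(v',w)\bigr)^2
 &&(v,v'\in A\cup B_1).
\end{align*}
In every sorted graph, $\theta,\pi_s,S_s$ and $T_\tau$ have values in
$[0,1]$, and $\Delta_i$ is a pseudometric.

\medskip\noindent{\bf The model.} For large $q$, put $q_1=q$ and
$q_2=q^3$, and fix for each $\xi\in\Omega_q$ a tiling as in Lemma
\ref{LEM:TILES}(b). The graph $H_q$ has $A=\Omega_q$. The classes
$B_s,B_s',N_s,O_s$ are copies of $[q_s]$, each $Z_\tau$ is a copy of
$[q_1]\times[q_2]$, and each $C_i$ is a copy of the power set of
$[q]$. The edges are the following.
\begin{itemize}
\item Each element of $B_s'$ is joined to its copies in $B_s$ and $N_s$.
\item $b\in B_s$ is joined to $b+1\pmod{q_s}$ in $N_s$, and to
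$1,\dots,b$ in $O_s$.
\item $(b_1,b_2)\in Z_\tau$ is joined to $b_1\in B_1$, to
$b_2\in B_2$, and to every $\xi\in A$ whose tiling has $\tau$ in
position $(b_1,b_2)$.
\item $w\in C_i$ is joined to $b\in B_1$ if $b\in w$, and to
$\xi\in A$ if $\xi_i\in w$.
\end{itemize}
The distribution on $A$ is arbitrary, and the others are uniform. In
$H_q$ we have $\theta_s=1/q_s$, $\pi_s(b)=b\theta_s$ and
$S_s(b,b')=\theta_s^2\one_{b'\equiv b+1}$. The value
$T_\tau(\xi,b_1,b_2)$ is $\theta^4$ if the tiling of $\xi$ has $\tau$
at $(b_1,b_2)$, and $0$ otherwise. Finally,
$\Delta_i(b,b')=\one_{b\ne b'}$, $\Delta_i(\xi,b)=\one_{\xi_i\ne b}$
and $\Delta_i(\xi,\xi')=\one_{\xi_i\ne\xi_i'}$.

\medskip\noindent{\bf The rules.} It follows that the expressions
below, which we call {\it rules}, vanish identically in $H_q$.
\begin{itemize}
\item[(R1)] $\E_{b'}S_s(b,b')-\theta_s^3$, for $s=1,2$.
\item[(R2)] $\sum_\tau T_\tau(u,b_1,b_2)-\theta^4$.
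\item[(R3)] $S_1(b,b')\,T_\tau(u,b,b_2)\,T_{\tau'}(u,b',b_2)$,
whenever ${\rm east}(\tau)\ne{\rm west}(\tau')$.
\item[(R4)] $S_1(b,b')\,T_\tau(u,b,b_2)\,
\bigl(\pi_1(b')-\pi_1(b)-\theta_1+\one_{{\rm east}(\tau)=\#}\bigr)$,
for $\tau\in\TT$.
\item[(R5)] $T_\tau(u,b_1,b_2)\,\Delta_i(u,b_1)$, for $i\in[d]$ and
$\tau\in\TT_i$.
\item[(R6)] $(\pi_1(b)-\pi_1(b'))\,(\Delta_i(b,b')-1)$, for $i\in[d]$.
\end{itemize}
In (R3) and (R4) we also include the vertical versions, in which the
row varies instead of the column, and $S_2,\pi_2,\theta_2$, north and
south replace $S_1,\pi_1,\theta_1$, east and west.

Let $P$ be the sum of the mean squares of all rules, and let
\[
Q=\E_{u,u'\in A}\,\Pi\bigl(\Delta_1(u,u'),\dots,\Delta_d(u,u')\bigr)^2.
\]
These are nonnegative closed expressions. The number of rules depends
on $D$, but each has at most three free variables in $B_1\cup B_2$ and
at most one in $A$. This is why $D$ could be fixed in advance.

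\begin{lemma}\label{LEM:SOUND}
There is a rational $\theta_0>0$ such that every sorted graph with
$0<\theta\le\theta_0$ and $P\le\theta^D$ satisfies $Q\ge\gamma\theta^D$.
\end{lemma}

\begin{proof}
We assume throughout that $\theta$ is small. The implied constants do
not depend on the sorted graph. Put $\eta=\theta^{21}$ and
$N=\lceil\theta^{-14}\rceil$.

\smallskip
{\it Step 1: a sample on which the rules nearly hold.} Draw
independent infinite sequences of independent nodes from $B_1$ and
from $B_2$. The first $N$ terms of each are the {\it sample points}.
Call $u\in A$ {\it good} if every rule has absolute value at most
$\eta$ whenever we substitute $u$ for its variable in $A$ (if any),
and sample points with different indices for its variables in each
$B_s$. By Markov's inequality, a random $u$ fails to be good with
probability
\[
O(N^3P/\eta^2)=O(\theta^{D-84})=O(\theta).
\]
So with probability at least $1/2$ over the sequences, the good nodes
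have measure $1-O(\theta)$ in $A$.

\smallskip
{\it Step 2: two long walks.} For $b,b'\in B_s$, write $b\to b'$ if
$S_s(b,b')\ge\theta^{10}$. Call $b$ {\it normal} if (R1) has absolute
value at most $\eta$ at $b$. In this case $\{b':b\to b'\}$ has measure
at least $\theta^9-\eta-\theta^{10}\ge\theta^{10}$.

Start at the first term of the sequence in $B_s$, and move repeatedly
from the current term $b$ to the first later term $b'$ with $b\to b'$.
Stop after $\lceil5/\theta_s\rceil$ steps, or on reaching a term that
is not normal. The expected index at which we stop is
$O(\theta^{-13})$. So with probability $1-O(\theta)$, both walks stay
among the sample points. Fix sequences for which this and the
conclusion of Step 1 hold. Since a good node exists, all sample points
are normal, and so the walks have their full lengths.

\smallskip
{\it Step 3: tilings of a common rectangle.} Let $u$ be good. For each
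term $b_1$ of the first walk and each term $b_2$ of the second, (R2)
lets us choose a tile $\tau$ with $T_\tau(u,b_1,b_2)\ge\theta^5$.
Neighboring tiles match, since otherwise a rule (R3) would have value
at least $\theta^{20}>\eta$. If $b\to b'$ is a step of the first walk
and $\tau$ is the tile chosen at $(b,b_2)$, then (R4) gives
\[
\bigl|\pi_1(b')-\pi_1(b)-\theta_1+\one_{{\rm east}(\tau)=\#}\bigr|
\le\eta/\theta^{15}=\theta^6.
\]
The corresponding inequality holds for the second walk.

Call a step of the $s$-th walk a {\it reset} if $\pi_s$ decreases
along it. By the last inequality, a side between two tiles has color
$\#$ exactly when the corresponding step is a reset. Every other step
increases $\pi_s$ by at least $\theta_s(1-\theta)$. As
$0\le\pi_s\le1$, at most $1/(\theta_s(1-\theta))$ such steps can follow
each other, and so each walk has at least two resets.

In each walk, keep the terms between the first two resets. Let these
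be $b^1,\dots,b^q$ in the first walk, and let their number be $h$ in
the second. They do not depend on $u$, and
\begin{equation}\label{EQ:WIDTH}
q\le(1+O(\theta))/\theta.
\end{equation}
Every good $u$ gives a framed tiling of $[q]\times[h]$, and hence, by
Lemma \ref{LEM:TILES}(a), a record $\xi(u)\in\Omega_q$.

\smallskip
{\it Step 4: counting clashes.} By (R5), we have
$\Delta_i(u,b^{\xi_i(u)})\le\eta/\theta^5$ for good $u$. For distinct
$j,j'\in[q]$ we have $|\pi_1(b^j)-\pi_1(b^{j'})|\ge\theta/2$, and so
$\Delta_i(b^j,b^{j'})=1+O(\theta)$ by (R6). The triangle inequality
gives
\[
\Delta_i(u,u')=\one_{\xi_i(u)\ne\xi_i(u')}+O(\theta)
\]
for all good $u,u'$. By \eqref{EQ:PI}, the integrand of $Q$ is at
least $1-O(\theta)$ on good pairs whose records clash. It is
nonnegative everywhere. Apply Lemma \ref{LEM:MS} to the record of a
random good node, and use $m(q)\le q^D$ and \eqref{EQ:WIDTH}. We get
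\[
Q\ge\frac{1-O(\theta)}{(\ell-\mu)m(q)}
\ge\frac{1-O(\theta)}{\ell-\mu}\,\theta^D\ge\gamma\theta^D.
\]
\end{proof}

It follows that the closed expression
\begin{equation}\label{EQ:X}
X=P+Q-\gamma\theta^D(1-\theta/\theta_0)
\end{equation}
is nonnegative on every sorted graph. Indeed, this is clear if
$\theta=0$, if $\theta>\theta_0$, or if $P>\theta^D$, and Lemma
\ref{LEM:SOUND} covers the remaining case.

\subsection{Removing the classes}

We describe the classes by their adjacencies to a set of labeled
nodes; a similar device is used in \cite{HN}. Let $H$ be a sorted
graph with classes $V_1,\dots,V_L$, and let $k=2L+1$. Form $H^+$ by
adding a clique on $k$ new nodes $\rho_1,\dots,\rho_k$, the {\it
roots}, and joining all of $V_i$ to $\rho_1,\dots,\rho_i$. Give each
root weight $1/(k+L)$, and scale the distribution on each class to
total weight $1/(k+L)$.

\begin{lemma}\label{LEM:UNSORT}
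There are a quantum graph $x\ge0$ with rational coefficients and a
constant $c_0>0$ such that $t(x,H^+)=c_0X(H)$ for every sorted graph
$H$ whose classes are independent sets.
\end{lemma}

\begin{proof}
Adding unused variables, write $X$ as the mean of a polynomial $p$ in
the adjacency indicators of $hL$ node variables, $h\ge1$ from each
class. Regard these variables and $1,\dots,k$ as distinct labeled
nodes, and let
\[
x=\Bigl[\!\!\Bigl[\ p\cdot\prod_{1\le j<j'\le k}e_{jj'}\cdot
\prod_{i=1}^L\ \prod_{v\text{ of class }i}
\Bigl(\prod_{j\le i}e_{jv}\prod_{i<j\le k}(1-e_{jv})\Bigr)\Bigr]\!\!\Bigr].
\]
To compute the density of $x$ in a graph with node weights $w$, fix
the images of $1,\dots,k$. We get $0$ unless they form a $k$-clique.
If they do, let $U_i$ be the set of nodes adjacent to the first $i$
images and to no others. The conditional expectation is $0$ if some
$w(U_i)=0$. Otherwise it is $\prod_iw(U_i)^h$ times the value of $X$
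on the sorted graph induced by $U_1,\dots,U_L$. Hence $x\ge0$.

In $H^+$, a clique that meets $H$ has at most $2L$ nodes, so the roots
form the only $k$-clique. For any ordering of the roots, $U_i$ is
either $V_i$ or empty. All the $U_i$ are nonempty exactly when the
ordering starts with $\rho_1,\dots,\rho_L$. So the identity holds with
$c_0=(k-L)!\,(k+L)^{-k-hL}$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:MAIN}}

Let $x$ be given by Lemma \ref{LEM:UNSORT}, and let its constituents
have at most $r$ nodes. Given $n$, put $n'=2n+r$. Let $m$ be the least
member of $M$ with $m\ge Cn$, where $C$ is a large constant, and let
$q=\lceil m^{1/D}\rceil$. Then $m=O(n)$, and $q^D/m$ is as close to
$1$ as we wish. Since $\gamma>1/\ell$, we can choose $C$ so that for
all $n$ the model $H_q$ is defined, $m(q)=m$, $\ell n'\le\kappa m$, and
\[
\delta:=c_0\Bigl(\frac{\gamma}{q^D}\Bigl(1-\frac1{q\theta_0}\Bigr)
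-\frac1{\ell m}\Bigr)\ge\frac cn
\]
with a constant $c>0$.

Let $z$ be an assignment to the variables of $I_m$. Let $\sigma_j(z)$
be its restriction to the variables of the $j$-th equation if this is
a solution, and a fixed solution of that equation otherwise. Let
$u_{j,i}(z)$ be the record beginning with $(j,i,\sigma_j(z))$. Give
the class $A$ of $H_q$ the uniform distribution on these $\ell m$
records, and let $G_z$ be the resulting weighted graph $H_q^+$. Only
the node weights $w_v(z)$ of $G_z$ depend on $z$, and each of them
depends on at most $\ell$ variables. Define
\[
f(F)=\PE\bigl(t(F,G_z)\bigr).
\]
This parameter ignores isolated nodes, and $f(1)=1$.

We first show that $f\ge0$ on $\Sigma_{n'}$. Let $g$ be a $k$-labeled
quantum graph whose constituents have at most $n'$ nodes. Writing
$t_\phi$ for the density with the labeled nodes placed by $\phi$, we
have
\[
t(\unl{g^2},G_z)=\sum_{\phi:[k]\to V(G_z)}
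\Bigl(t_\phi(g,G_z)\prod_{i=1}^k\sqrt{w_{\phi(i)}(z)}\Bigr)^2.
\]
Each function being squared is a linear combination of functions of at
most $\ell n'\le\kappa m$ variables. So $f(\unl{g^2})\ge0$. By
\eqref{EQ:IDEM}, it also follows that $0\le f(F)\le1$ whenever
$|V(F)|\le n'$.

Next we compute $f(x)$. In the model, $P=0$, $\theta=1/q$, and $Q$ is
the probability of a clash. The pairs of equal records contribute
$1/(\ell m)$ to $Q$. By \eqref{EQ:X} and Lemma \ref{LEM:UNSORT},
\begin{equation}\label{EQ:VALUE}
t(x,G_z)=-\delta+\frac{c_0}{(\ell m)^2}
\sum_{(j,i)\ne(j',i')}\chi_{j,i,j',i'}(z),
\end{equation}
where $\chi=\chi_{j,i,j',i'}$ indicates that $u_{j,i}(z)$ and
$u_{j',i'}(z)$ clash. They do not clash if $z$ satisfies both
equations. So $\chi$ and $\nu_j+\nu_{j'}-\chi$ are nonnegative
functions of at most $2\ell$ variables, which implies $\PE(\chi)=0$.
Thus $f(x)=-\delta$.

If $y\in\Sigma_n$, then the constituents of $y-x$ have at most $n'$
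nodes, and so
\[
\|y-x\|_1\ge f(y-x)\ge\delta\ge c/n.
\]
This proves (a).

For (b), the function $Y(z)=t(1+y,G_z)$ has degree at most
$2\ell n\le\kappa m$. Since $\PE(\chi^2)=\PE(\chi)=0$, the
Cauchy--Schwarz inequality for $\PE$ gives $\PE(\chi Y)=0$. By
\eqref{EQ:VALUE} and the multiplicativity of $t(\cdot,G_z)$,
\[
0\le f(y')=\PE\bigl(Y(z)\,t(x+\eps,G_z)\bigr)=(\eps-\delta)(1+f(y)).
\]
As $f(y)\ge0$, we get $\eps\ge\delta\ge c/n$.\hfill$\square$

\section{The number of labels}

By Theorem \ref{THM:UPPER}, every $x\ge0$ satisfies
$\dist(x,\Lambda_k)=O(1/k)$. The proof of Theorem \ref{THM:MAIN} gives
no lower bound here, because unlabeled nodes also raise the degree in
$z$. A different construction shows that a polynomial number of labels
is still needed.

\begin{theorem}\label{THM:LABELS}
There is a quantum graph $x\ge0$ such that
$\dist(x,\Lambda_k)\ge(4k+2)^{-14}$ for every $k\ge1$.
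\end{theorem}

The inequality expresses the fact that multiplicities of eigenvalues
are integers. We violate it by using a set with a fractional number of
elements, as in the example of the chromatic polynomial in \cite{FLS}.

\begin{proof}
For a graphon $W$, put $\lambda=t(K_2,W-\frac14)$, and for $j\ge3$ let
$p_j$ be the density of the $j$-cycle in $W-\frac14$. Then
$p_j=\sum_i\lambda_i^j$, where the $\lambda_i$ are the eigenvalues of
the kernel $W-\frac14$. Expanding the products over the edges, we may
regard $\lambda$ and the $p_j$ as quantum graphs. Let
\[
x=4K\lambda^6(p_8-2\lambda^2p_6+\lambda^4p_4)
+(7\lambda^2p_5-5p_7-\lambda^7)^2-\lambda^{14}.
\]
Here $K$ is chosen so that $g(s)=(7s^5-5s^7)/2$ satisfies
\[
\dist(g(s),\Z)\le Ks^4(s^2-1)^2\qquad\text{for all real }s.
\]
This is possible since $g(s)=O(|s|^5)$ near $0$, $g(\pm1)=\pm1$ and
$g'(\pm1)=0$.

We show that $x\ge0$. If $\lambda=0$, then $t(x,W)=25p_7^2$. Otherwise
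put $s_i=\lambda_i/\lambda$, $R=\sum_is_i^4(s_i^2-1)^2$ and
$\Gamma=\sum_ig(s_i)$. Then $\dist(\Gamma,\Z)\le KR$, and so
\[
(2\Gamma-1)^2\ge(1-2\,\dist(\Gamma,\Z))^2\ge1-4KR.
\]
Hence $t(x,W)=\lambda^{14}\bigl(4KR+(2\Gamma-1)^2-1\bigr)\ge0$.

Now fix reals $\alpha_0,\alpha_1,\alpha_2$ and a positive integer $b$.
For a positive integer $a$, consider the kernel
$\alpha_0+\alpha_1\one_{i=i'}+\alpha_2\one_{j=j'}$ on the points
$(i,j),(i',j')$ of the uniform probability space $[a]\times[b]$. The
density of $F$ in it is
\[
f_a(F)=\sum_{E(F)=E_0\sqcup E_1\sqcup E_2}
\alpha_0^{|E_0|}\alpha_1^{|E_1|}\alpha_2^{|E_2|}\,
a^{-\rk(E_1)}b^{-\rk(E_2)},
\]
where $\rk$ is the number of edges in a spanning forest. This formula
defines a multiplicative parameter that ignores isolated nodes, for
every real $a\ge1$. If $\sum_i|\alpha_i|\le1$, then $|f_a(F)|\le1$ for
all $F$.

Let $y$ be a $k$-labeled quantum graph, and let $a\ge k$ be an
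integer. Fix the images of the labeled nodes. Let $\PP$ be the
partition of $[k]$ defined by equality of their first coordinates, and
let $\mathbf j\in[b]^k$ list their second coordinates. By the same
expansion, the conditional density of $y$ is $y_{\PP,\mathbf j}(1/a)$
for a real polynomial $y_{\PP,\mathbf j}$ independent of $a$. Hence
\[
f_a(\unl{y^2})=\sum_{\PP,\mathbf j}
\frac{a(a-1)\cdots(a-|\PP|+1)}{(ab)^k}\,y_{\PP,\mathbf j}(1/a)^2.
\]
Computing the eigenvalues of the kernel, we also get
\begin{align*}
f_a(\lambda)&=\alpha_0-\frac14+\frac{\alpha_1}a+\frac{\alpha_2}b,\\
f_a(p_j)&=f_a(\lambda)^j+(a-1)\Bigl(\frac{\alpha_1}a\Bigr)^j
+(b-1)\Bigl(\frac{\alpha_2}b\Bigr)^j.
\end{align*}
These three identities are polynomial in $1/a$, so they hold for all
real $a\ge k$. In particular, $f_a\ge0$ on $\Lambda_k$ for all such $a$.

Choose $a=k+\frac12$, $b=k+1$, $\omega=1/(4k+2)$, and
$(\alpha_0,\alpha_1,\alpha_2)=(\frac14+\omega,\frac14,-b\omega)$. Then
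$\sum_i|\alpha_i|=\frac12+\frac{k+2}{4k+2}\le1$. Moreover,
$f_a(\lambda)=\omega$ and
$f_a(p_j)=(k+\frac12)\omega^j+k(-\omega)^j$. Both brackets in the
definition of $x$ vanish, and so $f_a(x)=-\omega^{14}$. For every
$y\in\Lambda_k$ we obtain $\|y-x\|_1\ge f_a(y-x)\ge\omega^{14}$.
\end{proof}

\end{document}
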